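\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PD}{\mathbb{P}}
\newcommand{\un}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}

\begin{document}

\title[From the Carlen-Frank-Lieb conjecture to monotonicity]{From the Carlen-Frank-Lieb conjecture to monotonicity under unital maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A45, 81P45; Secondary 15A60, 47A63}
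\keywords{Joint convexity/concavity, unital channel, positive map, majorization, Data Processing Inequality}

\begin{abstract}
We determine when the trace function
\[
\Psi_{p,q,f}(A,B)=\Tr f(B^{\frac q2}A^pB^{\frac q2})
\]
is monotone under unital quantum channels, for all nonzero real $p,q$ and all continuous $f:[0,\infty)\to\mathbb R$. Whenever it is, it is monotone under all positive unital trace preserving maps. For $f(t)=t^s$, monotonicity holds on the whole region of the Carlen-Frank-Lieb conjecture, where joint convexity was proved by Zhang. On the other two regions of Zhang's theorem it has new sharp thresholds, $s\ge\frac12$ and $s\ge\frac1{2+p+q}$, below which joint concavity/convexity holds and monotonicity fails. On the Carlen-Frank-Lieb region we prove more: a Data Processing Inequality for arbitrary strictly positive maps and arbitrary unitarily invariant norms, whose constant is optimal for every $2$-positive map. The positive results, and Zhang's theorem with them, follow from one bilinear trace inequality.
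\end{abstract}

\maketitle

\section{Introduction}

The trace functions
\begin{equation}\label{eq:psi}
\Psi^K_{p,q,s}(A,B)=\Tr(B^{\frac q2}K^*A^pKB^{\frac q2})^s
\end{equation}
of two positive definite matrices have been studied ever since Lieb's solution of the Wigner-Yanase-Dyson conjecture \cite{Lie73}. After work of many authors \cite{Eps73,And79,CL08,Hia13,Hia16}, Zhang \cite{Zha20} proved a conjecture of Carlen, Frank and Lieb \cite{CFL18}, and thereby completed the list of exponents for which \eqref{eq:psi} is jointly convex or concave. We recall the list in Proposition \ref{prop:zhang}. Recently Zhou \cite{Zho26} lifted these results to operator inequalities up to unitary conjugations.

\smallskip
A convexity theorem of this kind often has a stronger companion, in which averaging is replaced by a positive map. For $K=I$ and $s=\frac1{p+q}$ the companion is the Data Processing Inequality (DPI) for the $\alpha$-$z$ R\'enyi relative entropies \cite{AD15}. For any other $s$, monotonicity under all channels is impossible, because tensoring $A$ and $B$ with $I_d/d$ multiplies $\Psi^I_{p,q,s}$ by $d^{1-s(p+q)}$ and the partial trace undoes this. The natural class is then that of unital channels. Convexity gives monotonicity under mixtures of unitary conjugations, but these do not exhaust the unital channels \cite{LS93}, and only partial results were available (see Section \ref{sec:background}).

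In this paper we settle the question, with the power $t^s$ replaced by an arbitrary continuous function. Put
\[
\Psi_{p,q,f}(A,B):=\Tr f(B^{\frac q2}A^pB^{\frac q2}).
\]
A linear map on the $n\times n$ matrices is \emph{bistochastic} if it is positive, unital and trace preserving. It is a \emph{unital channel} if it is moreover completely positive. We say that $\Psi_{p,q,f}$ \emph{decreases} under a class of maps if
\[
\Psi_{p,q,f}(\E(A),\E(B))\le\Psi_{p,q,f}(A,B)
\]
for all $\E$ in the class, in all dimensions, and all positive definite $A,B$. It \emph{increases} if the reverse inequality always holds.

\begin{thm}\label{thm:A}
Let $p\ge q$ be nonzero real numbers, and let $f:[0,\infty)\to\mathbb R$ be continuous and non-constant. If $\Psi_{p,q,f}$ increases or decreases under unital channels, then $f$ is monotone. Suppose, replacing $f$ by $-f$ if necessary, that $f$ is non-decreasing. Then $\Psi_{p,q,f}$ increases under unital channels if and only if
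\begin{enumerate}
\item[(1)] $0<q\le p\le1$, $f(t^{p+q})$ is concave and $f(t^2)$ is convex.
\end{enumerate}
It decreases under unital channels if and only if either
\begin{enumerate}
\item[(2)] $-1\le q\le p<0$, $(p,q)\ne(-1,-1)$ and $f(t^{2+p+q})$ is convex; or
\item[(3)] $-1\le q<0$, $1\le p\le2$, $(p,q)\ne(1,-1)$ and $f(t^{p+q})$ is convex.
\end{enumerate}
In all three cases the monotonicity holds under all bistochastic maps.
\end{thm}

For $f(t)=t^s$ with $s>0$, the three conditions on $f$ become
\begin{equation}\label{eq:powers}
\text{(1) }\ \frac12\le s\le\frac1{p+q},\qquad
\text{(2) }\ s\ge\frac1{2+p+q},\qquad
\text{(3) }\ s\ge\frac1{p+q}.
\end{equation}
See Figure \ref{fig}. Thus the Carlen-Frank-Lieb conjecture, which is case (3), holds in monotone form on its entire range. In cases (1) and (2), joint concavity/convexity persists down to $s=0$, but monotonicity does not. For example, $\Tr A^{-1}B^{-1}$ is jointly convex and unitarily invariant, and yet a unital channel can increase it.

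\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\filldraw[fill=lime] (0,0) rectangle (2.7,2.7);
\filldraw[fill=yellow] (-2.7,-2.7) rectangle (0,0);
\filldraw[fill=yellow] (2.7,-2.7) rectangle (5.4,0);
\filldraw[fill=yellow] (-2.7,2.7) rectangle (0,5.4);
\draw[->] (-3.3,0)--(6,0) node[right]{$p$};
\draw[->] (0,-3.2)--(0,5.9) node[above]{$q$};
\node[align=center] at (1.35,1.35) {increases for\\[2pt] $\frac12\le s\le\frac1{p+q}$};
\node[align=center] at (-1.35,-1.35) {decreases for\\[2pt] $s\ge\frac1{2+p+q}$};
\node[align=center] at (4.05,-1.35) {decreases for\\[2pt] $s\ge\frac1{p+q}$};
\node[align=center] at (-1.35,4.05) {decreases for\\[2pt] $s\ge\frac1{p+q}$};
\node[above] at (-2.7,0) {$-1$};
\node[above right] at (2.7,0) {$1$};
\node[above] at (5.4,0) {$2$};
\node[right] at (0,-2.7) {$-1$};
\node[above right] at (0,2.7) {$1$};
\node[right] at (0,5.4) {$2$};
\end{tikzpicture}
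\caption{Monotonicity of $\Psi^I_{p,q,s}$ under unital channels, for $pq\ne0$ and $s>0$.}\label{fig}
\end{figure}

The positive half of Theorem \ref{thm:A} is a special case of the next result, which allows a matrix $K$ and, in its first part, maps that are neither unital nor trace preserving.

\begin{thm}\label{thm:B}
Let $0\le a,b\le\frac12$ and $c:=a+b$. Let $\E:\M_n\to\M_m$ be strictly positive, $A,B\in\PD_n$ and $K\in\M_n$. Assume that $K$ is Hermitian or that $\E$ is $2$-positive.
\begin{enumerate}
\item Suppose that $c<1$. Equip $\M_n$ and $\M_m$ with any unitarily invariant norms $\un{\cdot}$ and $\un{\cdot}'$, and let $\|\E\|$ be the corresponding operator norm of $\E$. Then
\[
\un{\,|\E(A)^{-a}\E(K)\E(B)^{-b}|^{\frac1{1-c}}}'\le\|\E\|\;\un{\,|A^{-a}KB^{-b}|^{\frac1{1-c}}}.
\]
\item Suppose that $c>0$ and that $\E$ is bistochastic. Let $F:[0,\infty)\to\mathbb R$ be continuous, non-decreasing and convex, with $F(t^c)$ concave. Then
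\[
\Tr F(|A^a\E^\dagger(K)B^b|)\le\Tr F(|\E(A)^aK\E(B)^b|).
\]
\end{enumerate}
\end{thm}

Theorem \ref{thm:B} implies Zhang's theorem in full; see Step 2 in Section \ref{sec:proofs}. On the Carlen-Frank-Lieb region it gives the following form of DPI.

\begin{cor}\label{cor:C}
Let $1\le p\le2$, $-1\le q\le0$, $(p,q)\ne(1,-1)$, and put $M(A,B):=(B^{\frac q2}A^pB^{\frac q2})^{\frac1{p+q}}$. For every strictly positive $\E$ and every pair of unitarily invariant norms,
\begin{equation}\label{eq:normDPI}
\un{M(\E(A),\E(B))}'\le\|\E\|\;\un{M(A,B)},\qquad A,B\in\PD_n.
\end{equation}
If $\E$ is $2$-positive, the constant $\|\E\|$ is the best possible. If $\E$ is bistochastic, the eigenvalues of $M(\E(A),\E(B))$ are weakly majorized by those of $M(A,B)$.
\end{cor}

The usual DPI in this region is the case of trace norms and trace preserving $\E$. Schatten norms give, for $s\ge\frac1{p+q}$, a criterion for each single map: a strictly positive $2$-positive map decreases $\Psi^I_{p,q,s}$ if and only if it is a contraction for the Schatten norm of index $s(p+q)$.

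\smallskip
Our method combines three known ideas. The first is Beigi's interpolation proof of DPI for the sandwiched R\'enyi entropies \cite{Bei13}, which M\"uller-Hermes and Reeb \cite{MR17} extended to positive maps. The second is the optimal splitting of singular values that underlies Zhang's variational formulas \cite{Zha20}. The third is Choi's inequality \cite{Cho80}; estimates of Beigi's type together with Choi-type inequalities also give DPI for positive maps in \cite{Kat23,HJ24}. We add two things. On the positive side, we carry arbitrary weights through the interpolation and obtain a bilinear inequality (Theorem \ref{thm:key}), from which the two parts of Theorem \ref{thm:B} follow by optimizing one variable or the other. On the negative side, we construct unital channels on $\M_6$ which show that monotonicity for $K=I$ forces convexity in the variable $K$. This hidden convexity explains the new thresholds in \eqref{eq:powers}.

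\smallskip
Section \ref{sec:background} reviews earlier work and the standard facts that we use. Section \ref{sec:proofs} contains the proofs.

\smallskip
Our notation is as follows. $\M_n$ is the algebra of complex $n\times n$ matrices and $\PD_n$ is its positive definite cone. We write $|X|=(X^*X)^{1/2}$, $\sigma(X)$ for the decreasing vector of singular values, and $\|X\|_\infty$, $\|X\|_1$ for the operator and trace norms. For real vectors, $x^\downarrow$ is the decreasing rearrangement, and $x\prec_wy$ means $\sum_{j\le k}x_j^\downarrow\le\sum_{j\le k}y_j^\downarrow$ for all $k$. A positive map $\E$ is \emph{strictly positive} if $\E(I)$ is invertible, and $\E^\dagger$ is its Hilbert-Schmidt adjoint. We use the convention $0^0=1$.

\smallskip
The restrictions $p\ge q$ and $pq\ne0$ in Theorem \ref{thm:A} are harmless. Indeed $\Psi_{p,q,f}(A,B)=\Psi_{q,p,f}(B,A)$, and for $q=0$ one is left with the classical fact that $\Tr f(A^p)$ decreases if and only if $f(t^p)$ is convex. Negative powers are covered by $\Psi^I_{p,q,s}=\Psi^I_{-p,-q,-s}$. The continuity of $f$ at $0$ is a real restriction; see Remark \ref{rem:limits}.

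\section{Background}\label{sec:background}

The result that we strengthen is the following.

\begin{prop}[{\cite[Theorem 1.1]{Zha20}}]\label{prop:zhang}
Let $K$ be invertible, $p\ge q$ and $s>0$. Then $\Psi^K_{p,q,s}$ is
\begin{enumerate}
\item jointly concave for $0\le q\le p\le1$ and $s\le\frac1{p+q}$;
\item jointly convex for $-1\le q\le p\le0$;
\item jointly convex for $-1\le q\le0$, $1\le p\le2$, $(p,q)\ne(1,-1)$ and $s\ge\frac1{p+q}$.
\end{enumerate}
\end{prop}

These ranges are sharp \cite{Hia13}. The history is told in \cite{CFL18}. Later work has gone in two directions.

The first direction keeps convex combinations and removes the trace. Huang \cite{Hua19} treated monotone concave spectral functions in the setting of Lieb's theorem. Zhou \cite{Zho26} proved, on all three regions, that the matrix under the trace in \eqref{eq:psi} is concave or convex up to unitary conjugations of the summands, even after positive maps are applied to $A^p$ and $B^q$. These orbit inequalities are not contained in our results. Conversely, they concern convex combinations only, and Theorem \ref{thm:A} shows that monotonicity under unital channels cannot be a formal consequence of them, since it fails on part of their range.

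The second direction is monotonicity. On the surface $s=\frac1{p+q}$, $K=I$, DPI holds for all positive trace preserving maps, by Kato \cite{Kat23} and Hiai and Jen\v cov\'a \cite{HJ24}. Together with the operator Jensen inequality, this gives the sufficiency of \eqref{eq:powers} in case (1), and parts of case (3). Carlen and Zhang \cite{CZ22} proved monotone versions, for Schwarz maps, of the theorems of Lieb and Epstein and of related one-variable inequalities. The result closest to Theorem \ref{thm:B} (1) is the following.

\begin{prop}[{\cite[Theorems 1.1 and 1.2]{Zha21}}]\label{prop:triple}
Let $0<a,b\le\frac12$ with $a+b<1$. The function $(K,A,B)\mapsto\Tr|A^{-a}KB^{-b}|^r$ is jointly convex for $r\ge\frac1{1-a-b}$. If $a+b\le\frac12$ and $2\le r\le\frac1{a+b}$, then it decreases under unital maps whose adjoints are Schwarz maps.
\end{prop}

For $2$-positive bistochastic maps, and for all bistochastic maps when $K$ is Hermitian, Theorem \ref{thm:B} (1) extends this monotonicity to the whole convexity range. To our knowledge, the norm and majorization statements in Theorem \ref{thm:B} and Corollary \ref{cor:C}, case (3) of \eqref{eq:powers} in full, and the necessity of the thresholds $\frac12$ and $\frac1{2+p+q}$ are new.

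\smallskip
None of the above results is used in our proofs. We need only the three-lines theorem and the following textbook facts \cite{Bha97,Bha07}.
\begin{enumerate}
\item[(F1)] $|\Tr XY|\le\sum_j\sigma_j(X)\sigma_j(Y)$.
\item[(F2)] If $x\prec_wy$ and $g$ is convex and non-decreasing, then $\sum_jg(x_j)\le\sum_jg(y_j)$.
\item[(F3)] A unital positive map is a contraction for $\|\cdot\|_\infty$ (Russo-Dye).
\item[(F4)] On $(0,\infty)$, $t^p$ is operator concave exactly for $p\in[0,1]$, and operator convex exactly for $p\in[-1,0]\cup[1,2]$.
\end{enumerate}
By (F3), applied to $\E$ and to $\E^\dagger$, a bistochastic map is a contraction for both $\|\cdot\|_\infty$ and $\|\cdot\|_1$. Since $\sum_{j\le k}\sigma_j(X)=\min\{\|X_1\|_1+k\|X_2\|_\infty:X=X_1+X_2\}$, it follows that
\begin{equation}\label{eq:bist}
\sigma(\E(X))\prec_w\sigma(X)\qquad\text{for all }X\in\M_n\text{ and all bistochastic }\E.
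\end{equation}

Finally we recall the standard passage from monotonicity to convexity. Let $S$ be the unitary that swaps the two summands of $\mathbb C^n\oplus\mathbb C^n$. The self-adjoint unital channel $\E_0(Y):=\frac12(Y+SYS)$ satisfies
\begin{equation}\label{eq:average}
\E_0(Y_0\oplus Y_1)=\tfrac{Y_0+Y_1}2\oplus\tfrac{Y_0+Y_1}2.
\end{equation}

\begin{prop}\label{prop:convex}
If $f$ is continuous and $\Psi_{p,q,f}$ decreases under unital channels, then $\Psi_{p,q,f}$ is jointly convex in every dimension.
\end{prop}

\begin{proof}
The function $\Psi_{p,q,f}$ is additive over direct sums. Hence monotonicity under $\E_0$ at $(A_0\oplus A_1,B_0\oplus B_1)$ is midpoint convexity, and continuity gives convexity.
\end{proof}

\section{The proofs}\label{sec:proofs}

We begin with two lemmas. The first is a Cauchy-Schwarz form of Choi's inequality \cite{Cho80}.

\begin{lem}\label{lem:CS}
Let $\E:\M_n\to\M_m$ be positive, and suppose that
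\[
\begin{pmatrix}C&X\\X^*&D\end{pmatrix}\ge0\ \text{ in }\M_{2n},\qquad
\begin{pmatrix}V&Y\\Y^*&W\end{pmatrix}\ge0\ \text{ in }\M_{2m}.
\]
If $X$ is Hermitian, or $Y$ is Hermitian, or $\E$ is $2$-positive, then
\[
|\Tr Y^*\E(X)|^2\le\Tr[V\E(C)]\,\Tr[W\E(D)].
\]
\end{lem}

\begin{proof}
Suppose first that $X$ is Hermitian or $\E$ is $2$-positive. We claim that
\begin{equation}\label{eq:block}
\begin{pmatrix}\E(C)&\E(X)\\\E(X)^*&\E(D)\end{pmatrix}\ge0.
\end{equation}
Only the Hermitian case needs an argument. By approximation we may take $C$ invertible, so that $D\ge XC^{-1}X$. Let $C^{-1/2}XC^{-1/2}=\sum_ix_iP_i$ be the spectral decomposition and put $Q_i:=C^{1/2}P_iC^{1/2}\ge0$. Then $C=\sum Q_i$, $X=\sum x_iQ_i$ and $XC^{-1}X=\sum x_i^2Q_i$. So the matrix in \eqref{eq:block} dominates $\sum_i\left(\begin{smallmatrix}1&x_i\\x_i&x_i^2\end{smallmatrix}\right)\otimes\E(Q_i)\ge0$.

Taking the trace of \eqref{eq:block} against the positive matrix $\left(\begin{smallmatrix}|z|^2V&zY\\\bar zY^*&W\end{smallmatrix}\right)$, we get
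\[
|z|^2\Tr V\E(C)+2\operatorname{Re}\big(\bar z\Tr Y^*\E(X)\big)+\Tr W\E(D)\ge0,\qquad z\in\mathbb C,
\]
and the assertion follows. If $Y$ is Hermitian, apply the case just proved to $\E^\dagger$, with the two block matrices interchanged.
\end{proof}

For $\xi\in[0,\infty)^n$ and $\theta\in[0,\infty)^m$ define
\[
\beta(\xi,\theta):=\max\{|\Tr\E(N)L|:\ \sigma(N)=\xi^\downarrow,\ \sigma(L)=\theta^\downarrow\}.
\]
This is a continuous function of $(\xi,\theta)$. The second lemma is a weighted version of the argument in \cite{Bei13,MR17}.

\begin{lem}\label{lem:lines}
Let $\E:\M_n\to\M_m$ be strictly positive, $A\in\PD_n$, $A':=\E(A)$ and $0\le r\le1$. Let $\Xi\in\M_n$ and $\Theta,Z\in\M_m$ be positive semi-definite, with $\Theta Z=Z\Theta$. Then
\[
\Tr\big[\E(A^{\frac r2}\Xi^{1-r}A^{\frac r2})\,A'^{-\frac r2}\Theta^{1-r}Z^rA'^{-\frac r2}\big]\le\beta(\sigma(\Xi),\sigma(\Theta))^{1-r}(\Tr Z)^r.
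\]
\end{lem}

\begin{proof}
By continuity we may assume that $\Xi,\Theta,Z$ are invertible. The function
\[
h(z):=\Tr\big[\E(A^{\frac z2}\Xi^{1-z}A^{\frac z2})\,A'^{-\frac z2}\Theta^{1-z}Z^zA'^{-\frac z2}\big]
\]
is entire, and bounded on the strip $0\le\operatorname{Re}z\le1$. For $z=it$ with $t$ real, the argument of $\E$ has the singular values of $\Xi$, and the second factor has those of $\Theta$. Hence $|h(it)|\le\beta(\sigma(\Xi),\sigma(\Theta))$.

The map $\Gamma(U):=A'^{-1/2}\E(A^{1/2}UA^{1/2})A'^{-1/2}$ is unital and positive, and $h(1+it)=\Tr\Gamma(U_t)L_t$, where
\[
U_t=A^{\frac{it}2}\Xi^{-it}A^{\frac{it}2},\qquad L_t=A'^{-\frac{it}2}\Theta^{-it}Z^{1+it}A'^{-\frac{it}2}.
\]
Here $U_t$ is unitary and $\|L_t\|_1=\Tr Z$. By (F3), $|h(1+it)|\le\Tr Z$. The three-lines theorem at $z=r$ completes the proof.
\end{proof}

All our positive results come from the following inequality.

\begin{thm}\label{thm:key}
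Let $0\le a,b\le\frac12$, $c:=a+b$, $A,B\in\PD_n$, and let $\E:\M_n\to\M_m$ be strictly positive. Let $X\in\M_n$ and $Y\in\M_m$, and assume that $X$ is Hermitian, or $Y$ is Hermitian, or $\E$ is $2$-positive. Let $\xi,\theta,\zeta$ be non-negative vectors such that, in some order,
\begin{itemize}
\item the singular values of $A^{-a}XB^{-b}$ are $\xi_j^{1-c}$, $1\le j\le n$;
\item the singular values of $\E(A)^aY\E(B)^b$ are $\theta_j^{1-c}\zeta_j^c$, $1\le j\le m$.
\end{itemize}
Then
\begin{equation}\label{eq:key}
|\Tr Y^*\E(X)|\le\beta(\xi,\theta)^{1-c}\Big(\sum_j\zeta_j\Big)^c.
\end{equation}
\end{thm}

\begin{proof}
Write $A'=\E(A)$, $B'=\E(B)$, $\Xi=\diag\xi$, $\Theta=\diag\theta$ and $Z=\diag\zeta$. There are unitaries $U_1,\dots,U_4$ with
\[
A^{-a}XB^{-b}=U_1\Xi^{1-c}U_2^*,\qquad A'^aYB'^b=U_3\Theta^{1-c}Z^cU_4^*.
\]
Hence $X=R_1R_2^*$ and $Y=S_1S_2^*$, where
\begin{align*}
R_1&=A^aU_1\Xi^{\frac12-a},& S_1&=A'^{-a}U_3\Theta^{\frac12-a}Z^a,\\
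R_2&=B^bU_2\Xi^{\frac12-b},& S_2&=B'^{-b}U_4\Theta^{\frac12-b}Z^b.
\end{align*}
The block matrices $[R_iR_j^*]_{i,j=1}^2$ and $[S_iS_j^*]_{i,j=1}^2$ are positive. By Lemma \ref{lem:CS},
\[
|\Tr Y^*\E(X)|^2\le\Tr[S_1S_1^*\,\E(R_1R_1^*)]\;\Tr[S_2S_2^*\,\E(R_2R_2^*)].
\]
Apply Lemma \ref{lem:lines} with $r=2a$ to $A$, $U_1\Xi U_1^*$, $U_3\Theta U_3^*$ and $U_3ZU_3^*$. It bounds the first trace on the right by $\beta(\xi,\theta)^{1-2a}(\Tr Z)^{2a}$. In the same way the second is at most $\beta(\xi,\theta)^{1-2b}(\Tr Z)^{2b}$. Multiplying the two bounds gives \eqref{eq:key}.
\end{proof}

The rest of the argument has three steps.

\smallskip
\textbf{Step 1:} We deduce Theorem \ref{thm:B} by choosing $Y$, respectively $X$, optimally in \eqref{eq:key}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Write
\[
\E(A)^{-a}\E(K)\E(B)^{-b}=U\diag(\mu_j^{1-c})V^*
\]
with $U,V$ unitary and $\mu_j\ge0$. Let $\xi:=\sigma(A^{-a}KB^{-b})^{1/(1-c)}$. We must show that $T:=\un{\diag\mu}'$ is at most $\|\E\|\un{\diag\xi}$. By duality there is a non-negative vector $\theta$ such that $\diag\theta$ has norm $1$ in the dual of $\un{\cdot}'$ and $\sum_j\theta_j\mu_j=T$. Put $\zeta_j:=\theta_j\mu_j$ and define $Y$ by
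\[
\E(A)^aY\E(B)^b=U\diag(\theta_j\mu_j^c)V^*.
\]
Then $\theta_j\mu_j^c=\theta_j^{1-c}\zeta_j^c$ and $\Tr Y^*\E(K)=\sum_j\theta_j\mu_j=T$. Theorem \ref{thm:key} with $X=K$ gives $T\le\beta(\xi,\theta)^{1-c}T^c$. Therefore $T\le\beta(\xi,\theta)\le\|\E\|\un{\diag\xi}$.

\smallskip
(2) If $c=1$, then $F$ is affine and satisfies the hypotheses for every smaller $c$, so this case follows from the case $c<1$ by a limit. Let $c<1$, and assume that $F$ is not constant.

Convexity of $F$ gives $F'_-\le F'_+$, and concavity of $F(t^c)$ gives $F'_-\ge F'_+$. So $F$ is differentiable on $(0,\infty)$. Moreover $F'>0$ there: if $F'(x)=0$, then $F$ is constant on $[0,x]$ by convexity, and on $[x,\infty)$ by concavity of $F(t^c)$. For $x>0$ define
\[
\xi(x):=F'(x)^{\frac1{1-c}},\qquad\theta(x):=xF'(x)^{-\frac c{1-c}},\qquad\zeta(x):=xF'(x),
\]
so that $\theta(x)^{1-c}\zeta(x)^c=x$. We claim that for all $x,y>0$,
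\begin{equation}\label{eq:scalar}
(1-c)\xi(x)\theta(y)+c\zeta(y)\le xF'(x)-F(x)+F(y).
\end{equation}
To see this, put $w:=y\,(F'(x)/F'(y))^{c/(1-c)}$. Then
\[
\xi(x)\theta(y)=wF'(x)=\zeta(y)(w/y)^{1/c}.
\]
The tangent inequalities for the convex function $F$ and the concave function $F(t^c)$ give
\[
F(x)+F'(x)(w-x)\le F(w)\le F(y)+c\zeta(y)\big((w/y)^{1/c}-1\big),
\]
and this rearranges to \eqref{eq:scalar}.

Replacing $K$ by $K+\epsilon I$ and letting $\epsilon\to0^+$, we may assume that $K$ and $\E^\dagger(K)$ are invertible. Let $A^a\E^\dagger(K)B^b=U\diag(x_j)V^*$ be a singular value decomposition, and let $y_j$ be the singular values of $\E(A)^aK\E(B)^b$. Define $X$ by
\[
A^{-a}XB^{-b}=U\diag(F'(x_j))V^*.
\]
Then $\Tr K^*\E(X)=\Tr\E^\dagger(K)^*X=\sum_jx_jF'(x_j)$. We apply Theorem \ref{thm:key} with $Y=K$, $\xi_j=\xi(x_j)$, $\theta_j=\theta(y_j)$ and $\zeta_j=\zeta(y_j)$. By (F1) and \eqref{eq:bist}, $\beta(\xi,\theta)\le\sum_j\xi_j^\downarrow\theta_j^\downarrow$, and after relabelling the $y_j$ this sum equals $\sum_j\xi(x_j)\theta(y_j)$. The arithmetic-geometric mean inequality and \eqref{eq:scalar} now yield
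\begin{align*}
\sum_jx_jF'(x_j)&\le(1-c)\sum_j\xi(x_j)\theta(y_j)+c\sum_j\zeta(y_j)\\
&\le\sum_j\big(x_jF'(x_j)-F(x_j)+F(y_j)\big).
\end{align*}
Hence $\sum_jF(x_j)\le\sum_jF(y_j)$.
\end{proof}

\textbf{Step 2:} We specialize Theorem \ref{thm:B}. The point is that the choices $K=A$ and $K=I$ are Hermitian, so that positivity of $\E$ suffices.

\begin{proof}[Proof of Corollary \ref{cor:C}]
Take $a=1-\frac p2$, $b=-\frac q2$ and $K=A$ in Theorem \ref{thm:B} (1). Then $1-c=\frac{p+q}2$ and $|A^{-a}KB^{-b}|^{1/(1-c)}=M(A,B)$, and likewise after applying $\E$. This is \eqref{eq:normDPI}. If $\E$ is bistochastic, then $\|\E\|\le1$ for each Ky Fan norm by \eqref{eq:bist}, which gives the weak majorization.

Now let $\E$ be $2$-positive and let $\kappa$ be any admissible constant in \eqref{eq:normDPI}. Since $M(A,A)=A$, we have $\un{\E(A)}'\le\kappa\un{A}$ for all $A\ge0$. Apply Lemma \ref{lem:CS} with $(C,D,V,W)=(|X^*|,|X|,|Y^*|,|Y|)$. It gives $|\Tr Y^*\E(X)|\le\kappa\un{X}$ for all $X$ and all $Y$ in the dual unit ball of $\un{\cdot}'$. Thus $\|\E\|\le\kappa$.
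\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:A}]
Let $\E$ be bistochastic. In case (1), apply Theorem \ref{thm:B} (2) with $(a,b)=(\frac p2,\frac q2)$, $K=I$ and $F(t)=f(t^2)$, noting that $F(t^c)=f(t^{p+q})$.

In case (2), apply Theorem \ref{thm:B} (1) with $(a,b)=(-\frac p2,-\frac q2)$, $K=I$ and the Ky Fan norms. It shows that the eigenvalues of $(B^{q/2}A^pB^{q/2})^{1/(2+p+q)}$ decrease under $\E$ in the order $\prec_w$. Then use (F2) with $g(t)=f(t^{2+p+q})$.

Case (3) follows from Corollary \ref{cor:C} and (F2) with $g(t)=f(t^{p+q})$.
\end{proof}

Next we check that Theorem \ref{thm:B} contains Zhang's theorem, including the parts of it that have no monotone version.

\begin{proof}[Proof of Proposition \ref{prop:zhang} given Theorem \ref{thm:B}]
We use the channel $\E_0$ from \eqref{eq:average} and the matrices $A_0\oplus A_1$ and $B_0\oplus B_1$. For (3), apply Theorem \ref{thm:B} (1) with $a=1-\frac p2$, $b=-\frac q2$, the Schatten norm of index $s(p+q)\ge1$, and $A_0K\oplus A_1K$ in place of $K$. The resulting inequality is the midpoint convexity of $\Psi^K_{p,q,s}$.

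Now let $0\le p,q\le1$ with $p+q>0$, and let $(a,b)=(\frac p2,\frac q2)$. Put $N:=A^aKB^b$. Theorem \ref{thm:B} (2), with $K\oplus K$ and $F(t)=t^{1/c}$, shows that $\Tr|N|^{1/c}$ is jointly concave for every $K$, invertible or not. We finish with a compression argument, in the spirit of \cite{Hia13,Hua19,Zho26}. If $Q$ is an idempotent of rank $k$, then so is $Q':=B^{-b}QB^b$, and $A^aKQB^b=NQ'$ agrees with $N$ on the range of $Q'$. The minimax principle gives $\sigma_j(NQ')\ge\sigma_{n-k+j}(N)$ for $j\le k$, with equality when $Q'$ projects orthogonally onto the $k$ lowest eigenvectors of $|N|$. Hence
\[
\sum_{j>n-k}\sigma_j(N)^{\frac1c}=\min_{Q^2=Q,\ \operatorname{rank}Q=k}\Tr|A^aKQB^b|^{\frac1c}
\]
is jointly concave for each $k$. By (F2), applied to the negatives of the eigenvalues, $\Tr g(|N|^{1/c})$ is jointly concave for invertible $K$ and every concave non-decreasing $g$ on $(0,\infty)$. The choice $g(t)=t^{s(p+q)}$ gives (1). The choice $g(t)=-t^{-s(p+q)}$ gives the joint convexity of $\Psi^K_{p,q,-s}=\Psi^{(K^*)^{-1}}_{-p,-q,s}$ for all $s>0$, which is (2).
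\end{proof}

\textbf{Step 3:} It remains to prove necessity in Theorem \ref{thm:A}. We first extract what follows from convexity alone. The doubling trick used here is familiar from \cite{CL08,Hia13}.

\begin{lem}\label{lem:nec}
Let $p\ge q$ be nonzero and let $f:[0,\infty)\to\mathbb R$ be continuous and non-constant. Suppose that $\Psi_{p,q,f}$ is jointly convex in every dimension. Then $f(t^{p+q})$ is convex, and one of the following holds:
\begin{enumerate}
\item[(i)] $f$ is non-increasing and $0<q\le p\le1$;
\item[(ii)] $f$ is non-decreasing, $-1\le q<0$, $p\in[-1,0)\cup[1,2]$ and $(p,q)\ne(1,-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is the scalar case $A=B=t$. Fix a vector $v$, choose $B$ with $B^q=vv^*+\eta I$, and let $\eta\to0^+$. Then $\Psi_{p,q,f}(A,B)$ tends to $f(\langle v,A^pv\rangle)+(n-1)f(0)$. So $A\mapsto f(\langle v,A^pv\rangle)$ is convex for every $v$. Apply this to the matrices $A_0\oplus A_1$ and $A_1\oplus A_0$ and to the multiples of $v\oplus v$, where $v\ne0$. We obtain
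\[
f(\kappa t)\le f(t)\quad\text{for all }t>0,\qquad\text{where }\ \kappa=\frac{2\langle v,(\frac{A_0+A_1}2)^pv\rangle}{\langle v,(A_0^p+A_1^p)v\rangle}.
\]
By continuity, the possible values of $\kappa$ in a given dimension form an interval containing $1$. If $t^p$ is not operator convex, some value exceeds $1$, and so $f$ is non-increasing. If $t^p$ is not operator concave, some value is less than $1$, and so $f$ is non-decreasing. The same statements hold for $q$.

Suppose that $q>0$. The scalar function $f(x^py^q)$ takes the value $f(\lambda^{p+q})$ at both points $\lambda(e^{\pm r/p},e^{\mp r/q})$. At their midpoint it equals $f(\kappa\lambda^{p+q})$ with $\kappa=\cosh(r/p)^p\cosh(r/q)^q$, which takes every value in $[1,\infty)$. Thus $f$ is non-increasing. Being non-constant, it is not non-decreasing. So $t^p$ and $t^q$ are operator concave, and (F4) gives (i).

Suppose that $q<0$. Then $t^q$ is not operator concave, so $f$ is non-decreasing, and therefore $t^p$ and $t^q$ are operator convex. By (F4), it only remains to exclude $(p,q)=(1,-1)$. For this we note that
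\begin{equation}\label{eq:zero}
\text{if $f$ is continuous and $f(x/y)$ is convex on $(0,\infty)^2$, then $f$ is constant.}
\end{equation}
Indeed, the midpoint inequality for $(x,1)$ and $\epsilon(x',1)$ gives $f(x)\le f(x')$ as $\epsilon\to0^+$, for all $x,x'>0$.
\end{proof}

The remaining conditions come from a family of channels that randomly change the overlap of two almost orthogonal vectors, as in quantum state separation \cite{CB98}. Fix $k_1,k_2>0$ and $0<\delta<\frac12$. Put
\[
k_3:=\tfrac{k_1+k_2}2,\qquad(w_1,w_2,w_3):=(1-\delta,1-\delta,2\delta).
\]
For $\epsilon>0$ with all $\epsilon k_i<1$, and $i=1,2,3$, define unit vectors in $\mathbb C^2$ and invertible matrices by
\begin{gather*}
u_i:=\tfrac1{\sqrt2}\big(\sqrt{1+\epsilon k_i},\sqrt{1-\epsilon k_i}\big),\qquad
v_i:=\tfrac1{\sqrt2}\big(\sqrt{1+\epsilon k_i},-\sqrt{1-\epsilon k_i}\big),\\
L_i:=\diag\Big(\sqrt{\tfrac{1+\epsilon k_i}{1+\epsilon k_3}},\sqrt{\tfrac{1-\epsilon k_i}{1-\epsilon k_3}}\Big).
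\end{gather*}
Then
\begin{equation}\label{eq:L}
\langle u_i,v_i\rangle=\epsilon k_i,\qquad L_iu_3=u_i,\qquad L_iv_3=v_i,\qquad\sum_{i=1}^3w_iL_i^2=2I.
\end{equation}
Since $L_i\to I$ as $\epsilon\to0$ and $w_i<1$, we can fix $\epsilon$ so small that $w_iL_i^2\le I$ for all $i$. Write $Y\in\M_6$ as a $3\times3$ array of $2\times2$ blocks $Y_{ij}$, and set
\begin{equation}\label{eq:G}
\G(Y):=\bigoplus_{i=1}^3\Big(w_iL_i\frac{Y_{11}+Y_{22}}2L_i+\frac{\Tr Y_{33}}2\,(I-w_iL_i^2)\Big).
\end{equation}
This map is completely positive and unital. It preserves the trace by the last identity in \eqref{eq:L}. So $\G$ and $\G^\dagger$ are unital channels, and
\begin{equation}\label{eq:Gadj}
\G^\dagger(Y)=T(Y)\oplus T(Y)\oplus\gamma(Y)I,\qquad T(Y):=\frac12\sum_{i=1}^3w_iL_iY_{ii}L_i,
\end{equation}
for a linear functional $\gamma$. Put $P_i:=u_iu_i^*$ and $Q_i:=v_iv_i^*$. The singular values of $P_iQ_i$ are $\epsilon k_i$ and $0$.

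\begin{proof}[Proof of necessity in Theorem \ref{thm:A}]
By Proposition \ref{prop:convex} and Lemma \ref{lem:nec}, applied to $f$ or $-f$, the function $f$ is monotone. Assume that it is non-decreasing, and subtract a constant so that $f(0)=0$. Put $F(t):=f(t^2)$. Then $F\ge0$ and $\Psi_{p,q,f}(A,B)=\Tr F(|A^{p/2}B^{q/2}|)$.

\smallskip
Suppose that $\Psi_{p,q,f}$ increases. Lemma \ref{lem:nec} for $-f$ shows that $0<q\le p\le1$ and that $f(t^{p+q})$ is concave. We must prove that $F$ is convex. As $p,q>0$, the monotonicity extends by continuity to positive semi-definite $A,B$. Let $c:=\frac{p+q}2$ and $\tau:=\epsilon^{-1/c}$, and take
\[
A=\tau(P_3\oplus P_3\oplus0),\qquad B=\tau(Q_3\oplus Q_3\oplus0).
\]
By \eqref{eq:L} and \eqref{eq:G}, $\G(A)=\bigoplus_i\tau w_iP_i$ and $\G(B)=\bigoplus_i\tau w_iQ_i$. Monotonicity under $\G$ therefore reads
\[
2F(k_3)\le\sum_{i=1}^3F(w_i^ck_i).
\]
This inequality does not involve $\epsilon$. Letting $\delta\to0^+$ gives $2F(\frac{k_1+k_2}2)\le F(k_1)+F(k_2)$. So $F$ is convex and (1) holds.

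\smallskip
Suppose that $\Psi_{p,q,f}$ decreases. Then we are in case (ii) of Lemma \ref{lem:nec}. If $p>0$, this gives (3). Let $p<0$, and put $c:=-\frac{p+q}2\in(0,1]$ and $\tau:=\epsilon^{1/c}$. For $\alpha_1,\alpha_2,\alpha_3>0$ and $R>0$, take
\[
A_R=\bigoplus_{i=1}^3\big(\tau\alpha_iP_i+R(I-P_i)\big),\qquad
B_R=\bigoplus_{i=1}^3\big(\tau\alpha_iQ_i+R(I-Q_i)\big).
\]
As $R\to\infty$, the matrix $A_R^{p/2}B_R^{q/2}$ tends to $\bigoplus_i(\tau\alpha_i)^{-c}P_iQ_i$. Hence
\[
\Psi_{p,q,f}(A_R,B_R)\longrightarrow\sum_{i=1}^3F(k_i\alpha_i^{-c}).
\]
On the other hand $T(A_R)=C+RD$, where
\[
C=\frac\tau2\sum_iw_i\alpha_iL_iP_iL_i,\qquad D=\frac12\sum_iw_iL_i(I-P_i)L_i.
\]
By \eqref{eq:L}, the kernel of $D\ge0$ is $\mathbb Cu_3$, and $\langle u_3,Cu_3\rangle=\tau\bar\alpha$ with $\bar\alpha:=\frac12\sum_iw_i\alpha_i$. Inverting the $2\times2$ matrix $C+RD$ in a basis containing $u_3$, we find that $T(A_R)^{-1}\to(\tau\bar\alpha)^{-1}P_3$. Likewise $T(B_R)^{-1}\to(\tau\bar\alpha)^{-1}Q_3$. The third block in \eqref{eq:Gadj} contributes a non-negative amount, because $F\ge0$. So monotonicity under $\G^\dagger$ gives, in the limit $R\to\infty$,
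\[
2F(k_3\bar\alpha^{-c})\le\sum_{i=1}^3F(k_i\alpha_i^{-c}).
\]
Let $\delta\to0^+$ and then $\alpha_3\to\infty$. We obtain
\[
2F\Big(\tfrac{k_1+k_2}2\big(\tfrac{\alpha_1+\alpha_2}2\big)^{-c}\Big)\le F(k_1\alpha_1^{-c})+F(k_2\alpha_2^{-c}).
\]
Thus $F(k\alpha^{-c})$ is jointly convex in $k,\alpha>0$. By \eqref{eq:zero}, $c\ne1$, that is, $(p,q)\ne(-1,-1)$. Restricting to $k=\alpha=t$ shows that $F(t^{1-c})=f(t^{2+p+q})$ is convex. So (2) holds.
\end{proof}

\begin{rem}
The weak majorization in Corollary \ref{cor:C} has no counterpart for $0<p,q\le1$. If the sum of the $k$ smallest eigenvalues of $(B^{q/2}A^pB^{q/2})^{1/(p+q)}$ increased under unital channels for every $k$, then so would $\Psi^I_{p,q,s}$ for all $0<s\le\frac1{p+q}$, contrary to \eqref{eq:powers}. These sums are nevertheless jointly concave, as we saw in Step 2.
\end{rem}

\begin{rem}\label{rem:limits}
The alternative ``$K$ Hermitian or $\E$ $2$-positive'' cannot simply be dropped from Theorem \ref{thm:B}. For $a>0$, part (1) fails for the transposition on $\M_2$ with $A=\diag(1,\frac12)$, $B=I$ and $K=e_1e_2^*$.

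Theorem \ref{thm:A} would also be false without continuity at $0$. For $f=\log$ we have $\Psi_{p,q,f}(A,B)=p\log\det A+q\log\det B$, which increases under bistochastic maps for all $p,q>0$. Functions with a finite limit at $\infty$ reduce to Theorem \ref{thm:A}, since $\Psi_{p,q,f}=\Psi_{-p,-q,\tilde f}$ with $\tilde f(t)=f(1/t)$. We have not classified the admissible functions that are unbounded at both $0$ and $\infty$.
\end{rem}

\begin{thebibliography}{CFL18}

\bibitem[And79]{And79} T. Ando, Concavity of certain maps on positive definite matrices and applications to Hadamard products, \emph{Linear Algebra Appl.} 26 (1979), 203--241.

\bibitem[AD15]{AD15} K. M. R. Audenaert and N. Datta, $\alpha$-$z$-R\'enyi relative entropies, \emph{J. Math. Phys.} 56 (2015), 022202.

\bibitem[Bei13]{Bei13} S. Beigi, Sandwiched R\'enyi divergence satisfies data processing inequality, \emph{J. Math. Phys.} 54 (2013), 122202.

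\bibitem[Bha97]{Bha97} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem[Bha07]{Bha07} R. Bhatia, \emph{Positive Definite Matrices}, Princeton University Press, 2007.

\bibitem[CFL18]{CFL18} E. A. Carlen, R. L. Frank and E. H. Lieb, Inequalities for quantum divergences and the Audenaert--Datta conjecture, \emph{J. Phys. A} 51 (2018), 483001.

\bibitem[CL08]{CL08} E. A. Carlen and E. H. Lieb, A Minkowski type trace inequality and strong subadditivity of quantum entropy II: convexity and concavity, \emph{Lett. Math. Phys.} 83 (2008), 107--126.

\bibitem[CZ22]{CZ22} E. A. Carlen and H. Zhang, Monotonicity versions of Epstein's concavity theorem and related inequalities, arXiv:2205.02342.

\bibitem[CB98]{CB98} A. Chefles and S. M. Barnett, Quantum state separation, unambiguous discrimination and exact cloning, \emph{J. Phys. A} 31 (1998), 10097--10103.

\bibitem[Cho80]{Cho80} M.-D. Choi, Some assorted inequalities for positive linear maps on $C^*$-algebras, \emph{J. Operator Theory} 4 (1980), 271--285.

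\bibitem[Eps73]{Eps73} H. Epstein, Remarks on two theorems of E. Lieb, \emph{Comm. Math. Phys.} 31 (1973), 317--325.

\bibitem[Hia13]{Hia13} F. Hiai, Concavity of certain matrix trace and norm functions, \emph{Linear Algebra Appl.} 439 (2013), 1568--1589.

\bibitem[Hia16]{Hia16} F. Hiai, Concavity of certain matrix trace and norm functions. II, \emph{Linear Algebra Appl.} 496 (2016), 193--220.

\bibitem[HJ24]{HJ24} F. Hiai and A. Jen\v cov\'a, $\alpha$-$z$-R\'enyi divergences in von Neumann algebras: data-processing inequality, reversibility, and monotonicity properties in $\alpha,z$, arXiv:2404.07617.

\bibitem[Hua19]{Hua19} D. Huang, Generality of Lieb's concavity theorem, arXiv:1906.00002.

\bibitem[Kat23]{Kat23} S. Kato, On $\alpha$-$z$-R\'enyi divergence in the von Neumann algebra setting, arXiv:2311.01748.

\bibitem[LS93]{LS93} L. J. Landau and R. F. Streater, On Birkhoff's theorem for doubly stochastic completely positive maps of matrix algebras, \emph{Linear Algebra Appl.} 193 (1993), 107--127.

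\bibitem[Lie73]{Lie73} E. H. Lieb, Convex trace functions and the Wigner-Yanase-Dyson conjecture, \emph{Adv. Math.} 11 (1973), 267--288.

\bibitem[MR17]{MR17} A. M\"uller-Hermes and D. Reeb, Monotonicity of the quantum relative entropy under positive maps, \emph{Ann. Henri Poincar\'e} 18 (2017), 1777--1788.

\bibitem[Zha20]{Zha20} H. Zhang, From Wigner-Yanase-Dyson conjecture to Carlen-Frank-Lieb conjecture, \emph{Adv. Math.} 365 (2020), 107053.

\bibitem[Zha21]{Zha21} H. Zhang, Some convexity and monotonicity results of trace functionals, arXiv:2108.05785.

\bibitem[Zho26]{Zho26} J. Zhou, From majorization to Horn and unitary-orbit inequalities, arXiv:2609.05854.

\end{thebibliography}

\end{document}
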